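\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\xing}{\operatorname{cr}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Links and the Diaconis-Graham Inequality in Weyl Groups]{Links and the Diaconis-Graham Inequality\\ in the Classical Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cornwell and McNew expressed the discrepancy in the first Diaconis-Graham inequality through the Euler characteristic of a link associated to a permutation. We extend their identity from the symmetric group to every classical Weyl group, finite or affine, for surfaces in both three and four dimensions. We also find the best possible Diaconis-Graham inequality in each conjugacy class of these groups. In the affine types it contains a new term built from the winding numbers of the cycles. Its discrepancy is always twice the Gordian distance from the link to an explicit model link. As an application we characterize the shallow elements of types $B$ and $D$.
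\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Three classical statistics measure how far a permutation $\pi\in S_n$ is from the identity:
\begin{itemize}
\item the number of inversions $I(\pi)$;
\item Spearman's footrule $D(\pi)=\sum_i|\pi(i)-i|$;
\item the least number of transpositions with product $\pi$, which is $T(\pi)=n-\cyc(\pi)$, where $\cyc$ counts cycles.
\end{itemize}
Diaconis and Graham \cite{DG} proved that
\begin{equation}\label{eq:DG}
I(\pi)+T(\pi)\le D(\pi).
\end{equation}
The permutations attaining equality, now called \emph{shallow}, were described recursively by Hadjicostas and Monico \cite{HM}. Woo \cite{Woo} showed that they are the permutations for which the link $L_\pi$, drawn from the cycle diagram in \cite{CM1}, is an unlink. Cornwell and McNew \cite{CM2} then accounted for the entire discrepancy, by proving that
\begin{equation}\label{eq:CM}
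D(\pi)-I(\pi)-n=-\chi(L_\pi).
\end{equation}

More is known about these links. Up to mirror image they are the positroid links of Galashin and Lam \cite{GL1}. Martinez and Tyler \cite{MT} showed that their Seifert and slice genera agree, and Kubota \cite{Ku} showed that the knots among them have unknotting number equal to their genus. On the combinatorial side, the footrule has been carried to other Coxeter groups, as the \emph{depth} of Petersen and Tenner \cite{PT,BBNW} and as the total displacement studied by Lewis and Tenner \cite{LT}. In this paper we carry the topology along with it.

Following Eriksson and Eriksson \cite{EE}, we regard a classical Weyl group $W$ as the group of permutations of a set $Z\subset\R$ that commute with a group $\Gamma$ of isometries. Put $P=\{\frac12,\frac32,\dots,n-\frac12\}$. There are four basic types.
\begin{center}
\renewcommand{\arraystretch}{1.25}
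\begin{tabular}{c|c|l|l}
type & $Z$ & generators of $\Gamma$ & $W$\\ \hline
$A$ & $P$ & none & $S_n$\\
$B$ & $P\cup -P$ & reflection in $0$ & signed permutations $B_n$\\
$\widetilde A$ & $\Z+\frac12$ & translation by $n$ & extended affine symmetric group\\
$\widetilde C$ & $\Z+\frac12$ & reflections in $0$ and $n$ & affine signed permutations $\widetilde C_n$
\end{tabular}
\end{center}
In each type $\Gamma$ acts freely on $Z$, and $P$ contains one point of each orbit. The center of a reflection in $\Gamma$ is called a \emph{mirror}. The \emph{period} is $p=n$ in type $\widetilde A$ and $p=2n$ in type $\widetilde C$. For $w\in W$, let $I(w)$ be the number of $\Gamma$-orbits of inverted pairs, which is the Coxeter length $\ell(w)$, and put
\[
D(w)=\sum_{i\in P}|w(i)-i|,\qquad x(w)=D(w)-I(w)-n.
\]

The cycle diagram of $w$ is $\Gamma$-invariant, and its quotient is the diagram of a link $L_w$. This link lies in a solid torus in type $\widetilde A$, and in $\R^3$ otherwise. Section~\ref{sec:diagrams} gives the details, along with the definitions of the Euler characteristic $\chi$ and its four-dimensional analogue $\chi_4$. Our first theorem extends \eqref{eq:CM}.

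\begin{theorem}\label{thm:euler}
In each of the four types, every $w\in W$ satisfies
\[x(w)=-\chi(L_w)=-\chi_4(L_w).\]
\end{theorem}

To extend \eqref{eq:DG} we need the right analogue of $T$. Let $\cyc(w)$ count the cycles of $w$ on $Z/\Gamma$. If the orbit of $i$ lies in a cycle of length $r$, then $w^r(i)=\gamma i$ for a unique $\gamma\in\Gamma$. The conjugacy class of $\gamma$ is the \emph{holonomy} of the cycle. Since $W\cong\Gamma\wr S_n$, the lengths and holonomies of the cycles determine the conjugacy class of $w$. If $\gamma$ is translation by $\lambda p$, the \emph{winding number} of the cycle is $\lambda$ in type $\widetilde A$ and $|\lambda|$ in type $\widetilde C$. All other cycles have winding number $0$. Writing $\lambda_1,\lambda_2,\dots$ for the winding numbers, we set
\begin{equation}\label{eq:T}
T(w)=n-\cyc(w)+2\sum_{\substack{a<b\\ \lambda_a\lambda_b>0}}\min(|\lambda_a|,|\lambda_b|)+\varepsilon\sum_a|\lambda_a|,
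\end{equation}
where $\varepsilon=1$ in type $\widetilde A$ and $\varepsilon=0$ otherwise.

Call $t\in W$ a \emph{translation} if it moves each point by a multiple of the period. In the finite types this means that $t$ is the identity. The \emph{model link} of $w$ is $U_w=L_t$, where $t$ is a translation of the same type as $w$, with $\cyc(w)$ in place of $n$, and with the same winding numbers. It is well defined by Lemma~\ref{lem:translations}, and it is an unlink when all the winding numbers vanish. The \emph{Gordian distance} $d(L,L')$ is the least number of crossing changes that turn $L$ into $L'$.

\begin{theorem}\label{thm:sharp}
In each of the four types, every $w\in W$ satisfies
\[
D(w)-I(w)-T(w)=2\,d(L_w,U_w).
\]
In particular $I(w)+T(w)\le D(w)$, with equality if and only if $L_w$ is isotopic to $U_w$. Every conjugacy class contains an element attaining equality, so $T$ is the largest class function for which the inequality holds.
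\end{theorem}

Both theorems also hold in the remaining classical groups $D_n$, $\widetilde B_n$ and $\widetilde D_n$, with their own lengths and footrules (Section~\ref{sub:branched}). In type $A$, Theorem~\ref{thm:euler} is \eqref{eq:CM} combined with \cite{MT}, and for a single cycle the identity in Theorem~\ref{thm:sharp} follows from \eqref{eq:CM} and \cite{Ku}. To our knowledge both theorems are new in all the other types. Our proof of Theorem~\ref{thm:euler} is a direct count, so it also supplies the non-inductive proof of \eqref{eq:CM} requested in \cite{CM2}.

The affine symmetric group $\widetilde S_n$ consists of the elements of type $\widetilde A$ whose winding numbers sum to zero. The literal analogue of \eqref{eq:DG} in this group uses the reflection length $\ell_T$, and follows from \cite{LT}. For $n\ge2$ it is much weaker than Theorem~\ref{thm:sharp}, since $\ell_T\le 2n-2$ while $T$ is unbounded. We can say when it is an equality.

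\begin{corollary}\label{cor:affine}
An element $w\in\widetilde S_n$ satisfies $\ell(w)+\ell_T(w)=D(w)$ if and only if $L_w$ is the split union of an unlink and at most one pair of oppositely oriented parallel copies of the core of the solid torus.
\end{corollary}

In any Coxeter group, the depth $\dep(w)$ is the minimum of $\sum_i(\ell(t_i)+1)/2$ over all factorizations $w=t_1t_2\cdots$ into reflections. One always has $\ell+\ell_T\le2\dep$, and in $S_n$ this is \eqref{eq:DG} \cite{PT}. Call $w$ \emph{shallow} when equality holds. The \emph{blocks} of a signed permutation are its indecomposable direct summands. A block or a cycle is \emph{odd} if it has an odd number of negative entries.

\begin{corollary}\label{cor:shallow}
An element $w$ is shallow in $B_n$ if and only if $L_w$ is a split union of unknots and Hopf links in which both components of each Hopf link come from odd cycles. An element $w\in D_n$ is shallow in $D_n$ if and only if it is shallow in $B_n$ and its odd blocks can be grouped into pairs of adjacent blocks.
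\end{corollary}

One might hope to put $2\dep$ in place of $D$ in the affine theorems. This is impossible, whichever link invariant is used.

\begin{prop}\label{prop:nodepth}
For $w\in\widetilde S_n$, the number $2\dep(w)-\ell(w)-n$ is not determined by the isotopy class of $L_w$.
\end{prop}

Our construction needs a permutation model on the line, and we prove nothing about the exceptional Weyl groups.

Section~\ref{sec:diagrams} computes the Euler characteristic from the diagram, and Section~\ref{sec:cor} derives the corollaries from the two theorems. Section~\ref{sec:lemmata} collects the lemmata and proves Proposition~\ref{prop:nodepth}. The theorems are proved in Section~\ref{sec:proof}.

\section{Symmetric Cycle Diagrams and Their Seifert Surfaces}\label{sec:diagrams}

Let $w\in W$. If $w(i)\ne i$, the \emph{arc} $i\to w(i)$ runs vertically from $(i,i)$ to $(i,w(i))$ and then horizontally to $(w(i),w(i))$. Its \emph{length} is $|w(i)-i|$. It is an \emph{upper} or a \emph{lower} arc according to its side of the diagonal. A fixed point is drawn as a small clockwise circle. Vertical segments cross over horizontal ones, so all crossings are negative.

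The function $\xi(X,Y)=(X+Y)/2$ increases along upper arcs and decreases along lower arcs. A generic line $\xi=c$ therefore meets $\kappa$ more upper arcs than lower arcs, where $\kappa$ does not depend on $c$. In type $\widetilde A$ we have $\kappa=\sum_a\lambda_a$, and in the other types $\kappa=0$. If $\kappa\neq0$ we add $|\kappa|$ lines parallel to the diagonal, beyond all the arcs. They lie below the diagonal with $\xi$ decreasing if $\kappa>0$, and above it with $\xi$ increasing if $\kappa<0$. These lines make the link null-homologous, and none are needed in $\widetilde S_n$. The resulting planar diagram is $G_w$.

The group $\Gamma$ acts on the plane by $(X,Y)\mapsto(\gamma X,\gamma Y)$, that is, by translations and by half-turns about the points $(c,c)$ with $c$ a mirror. This action preserves $G_w$ and the orientation of the plane. The quotient $\Sigma=\R^2/\Gamma$ is an open annulus in type $\widetilde A$ and is homeomorphic to a plane otherwise. The diagram misses the centers of the half-turns, so $G_w/\Gamma$ is the diagram of an oriented link $L_w$ in $M=\Sigma\times\R$.

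\begin{definition}
For an oriented link $L\subset M$, let $\chi(L)$ be the largest Euler characteristic of a compact oriented surface in $M$ that has boundary $L$ and no closed components. Define $\chi_4(L)$ in the same way using smooth surfaces in $M\times[0,\infty)$ with boundary $L\times\{0\}$.
\end{definition}

Clearly $\chi\le\chi_4$. We will use the following theorem of Rudolph \cite{Ru93,Ru99}: if a link in $\R^3$ has a diagram with $r$ crossings, all of the same sign, and $s$ Seifert circles, then $\chi_4\le s-r$.

A point $i$ is a \emph{valley} if $w(i)$ and $w^{-1}(i)$ both exceed $i$, and a \emph{peak} if both are less than $i$. Let $v$ and $f$ be the numbers of valleys and of fixed points in $P$. For $c\in\{0,n\}$ put
\[N_c=\#\{i\in Z: i<c<w(i)\}\]
if $c$ is a mirror, and $N_c=0$ if it is not. Let $\xing(w)$ be the number of crossings of $G_w/\Gamma$, and let
\[s(w)=v+f+N_0.\]

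\begin{prop}\label{prop:surface}
For every $w\in W$ we have $\chi(L_w)=\chi_4(L_w)=s(w)-\xing(w)$.
\end{prop}

\begin{proof}
A generic line $\xi=c$ meets $G_w$ equally often above and below the diagonal, say $h(c)$ times. Number the strands on each side from the outside in. The two strands at a crossing move in the same $\xi$-direction, so after Seifert's smoothing each strand keeps its number. At a valley a new innermost pair of strands begins, joined together, and at a peak the innermost pair is joined and ends. At a fixed point both events occur.

It follows that for each $m\ge1$ and each component $J$ of $\{h\ge m\}$, the $m$th upper and lower strands over $J$ bound a region $R_{m,J}$. This region is a disk if $J$ is bounded. Otherwise $J=\R$, by periodicity, and the region is a strip. The boundaries of these regions make up the smoothed diagram.

In types $A$ and $\widetilde A$ there are $v+f=s(w)$ orbits of disks, as we see by counting left endpoints of intervals. In types $B$ and $\widetilde C$ each orbit of regions gives one Seifert circle in $\Sigma$, because a reflection exchanges the two sides of a strip. The orbits correspond to the components of the sets $\{h\ge m\}\cap[0,n]$. Of these, $h(0)=N_0$ contain $0$, and each of the others begins at a valley or a fixed point. Again there are $s(w)$ of them.

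If $\Sigma$ is a plane, Seifert's algorithm now gives a surface of Euler characteristic $s(w)-\xing(w)$, and Rudolph's theorem finishes the proof.

In type $\widetilde A$ the regions project to $s(w)$ disks and some number $q$ of annuli. Place the image of $R_{m,J}$ at height $m$, and attach a half-twisted band at each crossing. The resulting surface shows that $\chi(L_w)\ge s(w)-\xing(w)$. Conversely, let $F\subset M\times[0,\infty)$ be a surface as in the definition of $\chi_4(L_w)$. Pass to the $e$-fold cyclic cover of $\Sigma$, and embed that annulus in the plane. The lifted diagram has $e\xing(w)$ crossings, all of one sign, and $es(w)+2q$ Seifert circles. The lift of $F$ has no closed components, so Rudolph's theorem gives
\[e\chi(F)\le es(w)+2q-e\xing(w).\]
Letting $e\to\infty$ yields $\chi(F)\le s(w)-\xing(w)$.
\end{proof}

\section{Proofs of the Corollaries}\label{sec:cor}

In this section we assume Theorems~\ref{thm:euler} and~\ref{thm:sharp}.

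\subsection{The other classical groups}\label{sub:branched}
Let $c\in\{0,n\}$ be a mirror. The pair $\{i,2c-i\}$ with $i<c$ is inverted exactly when $w(i)>c$. So $N_c$ counts the orbits of inverted pairs that are symmetric about a mirror in $\Gamma c$. It also counts the orbits of pairs consisting of an arc and a mirror in $\Gamma c$ lying between the endpoints of that arc.

The subgroups $D_n\subset B_n$ and $\widetilde B_n\subset\widetilde C_n$ are defined by requiring $N_0$ to be even, and $\widetilde D_n\subset\widetilde C_n$ by requiring both $N_0$ and $N_n$ to be even. Put $N'=N_0$ in the first two cases and $N'=N_0+N_n$ in the third. The Coxeter length in the subgroup is $I-N'$ \cite{EE}. The natural footrule closes the unit gap at each of the mirrors concerned. In $D_n$, for example, this places the points of $P$ at the coordinates $0,1,\dots,n-1$ of the Weyl vector. That footrule equals $D-N'$. The difference between footrule and length is therefore still $D-I$, and the identities of both theorems hold unchanged.

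Sharpness persists as well. Each element of $W$ is a product of swaps across mirrors and an element of the subgroup. Conjugation by such a swap preserves the link (Lemma~\ref{lem:mirror}), so every conjugacy class of the subgroup contains an element attaining equality. The same holds for $\widetilde S_n$, because conjugation by the shift $i\mapsto i+1$ merely slides the diagram along the diagonal.

One can also widen each gap by inserting a fixed point at the mirror, as in \cite{LT}. The footrule then becomes $D+N_0+N_n$. The link $L_w$ winds $N_c$ times about the vertical axis over $(c,c)$, and the surface of Proposition~\ref{prop:surface} meets that axis exactly $N_c$ times. So Theorem~\ref{thm:euler} holds in this convention too, if $\chi$ is measured after puncturing each surface where it meets the axes.

\subsection{Proof of Corollary~\ref{cor:affine}}
Lewis, McCammond, Petersen and Schwer \cite{LMPS} proved that
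\[\ell_T(w)=n+\cyc(w)-2\nu,\]
where $\nu$ is the largest number of parts in a partition of the list of winding numbers into parts that each sum to zero. If all the winding numbers vanish, then $\ell_T(w)=T(w)$.

Otherwise, let $\alpha\ge1$ of them be positive and $\beta\ge1$ be negative. Then $\nu\ge\cyc(w)-\alpha-\beta+1$, while the first sum in \eqref{eq:T} is at least $\binom\alpha2+\binom\beta2$. Hence
\[
T(w)-\ell_T(w)\ \ge\ (\alpha-1)^2+(\beta-1)^2+\Big(\sum_a|\lambda_a|-\alpha-\beta\Big)\ \ge\ 0.
\]
Both inequalities are equalities when the nonzero winding numbers are $1$ and $-1$, and the second is strict in every other case. By Theorem~\ref{thm:sharp}, we have $\ell+\ell_T=D$ exactly when $L_w$ is isotopic to $U_w$ and the list of nonzero winding numbers is empty or $(1,-1)$. The model links for these lists are the links in the statement. Since $L_w$ determines the winding numbers, the corollary follows.\qed

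\subsection{Proof of Corollary~\ref{cor:shallow}}
Let $o^B(w)$ count the odd blocks of $w$, and $\odd(w)$ its odd cycles. For $w\in D_n$, let $e_1<\dots<e_{2q}$ be the positions of the odd blocks in the list of all blocks, and put $o^D(w)=\sum_j(e_{2j}-e_{2j-1})$. In our notation, the formulas of Bagno, Biagioli, Novick and Woo \cite[Section 2]{BBNW} read
\[
2\dep(w)=D(w)+o^B(w)\ \text{ in }B_n,\qquad 2\dep(w)=D(w)-N_0+2o^D(w)\ \text{ in }D_n.
\]
In both groups $\ell_T(w)$ is the codimension of the fixed space \cite{Ca}, which is $n-\cyc(w)+\odd(w)$. Write $u(L)$ for the unlinking number. Theorem~\ref{thm:sharp} gives $x(w)+\cyc(w)=2u(L_w)$, so
\begin{equation}\label{eq:depth}
2\dep(w)-\ell(w)-\ell_T(w)=
\begin{cases}
2u(L_w)-\odd(w)+o^B(w)&\text{in }B_n,\\
2u(L_w)-\odd(w)+2o^D(w)&\text{in }D_n.
\end{cases}
\end{equation}
We have $2o^D\ge o^B$, with equality exactly when the odd blocks come in adjacent pairs. The assertion for $D_n$ follows.

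Now consider $B_n$. Call a connected component of $G_w/\Gamma$ a \emph{piece}. Different blocks have disjoint diagrams, so each piece lies in a single block.

We claim that at most one piece in each block contains odd cycles. An odd cycle lifts to a single closed curve, so the preimage $C$ of such a piece is connected and centrally symmetric. Let $(k,k)$ be its last point on the diagonal. The outermost upper and lower strands of $C$ form a closed curve that encloses the diagonal from $(-k,-k)$ to $(k,k)$. An arc joining a point of $[-k,k]$ to a point outside that interval would meet this curve, and so would belong to $C$. This contradicts the choice of $k$. Hence $w$ preserves $Z\cap[-k,k]$, and $k$ is the last point of its block. This proves the claim.

Suppose that a piece has $r$ link components, that $o$ of them are odd, and that its Seifert surface has genus $g$. By Theorem~\ref{thm:euler} and Proposition~\ref{prop:surface}, the piece contributes $2g+2r-2$ to $x+\cyc$. By the claim, it contributes $2\lfloor o/2\rfloor$ to $\odd-o^B$. So the first line of \eqref{eq:depth} equals
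\[\sum_{\text{pieces}}2\big(g+r-1-\lfloor o/2\rfloor\big).\]
Each term is nonnegative, and it vanishes exactly when $g=0$ and either $r=1$ or $r=o=2$.

A piece with $g=0$ and $r=1$ is an unknot. A piece with $g=0$ and $r=2$ has $\xing-s=0$. The statistic $s$ is additive over cycles. Each of the two components alone has $\xing-s\ge-1$, with equality only for an unknot, and the two cross each other at least twice. They are therefore unknots with linking number $-1$. Since they bound an annulus, they form a Hopf link.

Conversely, suppose that $L_w$ is a split union as in the statement. Two components cross in the diagram exactly when their linking number is nonzero, so the pieces are the unknots and the Hopf links. Each has $g=0$, because the surface of Proposition~\ref{prop:surface} has maximal Euler characteristic. Thus every term of the sum vanishes.\qed

\section{Lemmata}\label{sec:lemmata}

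For $S_n$, the first lemma is a form of the familiar count of inversions by crossings and nestings of arcs; see \cite{Co}.

\begin{lemma}\label{lem:count}
For every $w\in W$ we have $x(w)=\xing(w)-s(w)$.
\end{lemma}

\begin{proof}
Suppose first that there are no mirrors. All counts below are counts of $\Gamma$-orbits. The number $D(w)$ counts the pairs consisting of an arc and a point of $Z$ between its endpoints, where the right endpoint is allowed and the left one is not.

For an upper arc $i\to w(i)$ and a point $j\in(i,w(i)]$, there are three possibilities.
\begin{itemize}
\item If $w(j)<w(i)$, then $i<j$ is an inversion with $j\le w(i)$.
\item If $j<w(i)<w(j)$, there is a crossing above the diagonal at $(j,w(i))$.
\item If $j=w(i)<w(j)$, then $j$ is a point with $w^{-1}(j)<j<w(j)$.
\end{itemize}
For a lower arc $j\to w(j)$ and a point $w(i)\in(w(j),j]$, there are also three.
\begin{itemize}
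\item If $w(i)<j$ and $i<j$, then $i<j$ is an inversion with $j>w(i)$.
\item If $w(i)<j<i$, there is a crossing below the diagonal at $(j,w(i))$.
\item If $w(i)=j$, we record the point $j$, which has $w(j)<j$.
\end{itemize}
Every inversion occurs exactly once in these lists. So does every crossing, and so does every point other than the valleys and fixed points. Hence $D=I+\xing+n-v-f$, as required.

Now suppose that there are mirrors. Let $\hat w$ be $w$ regarded as an element of type $A$ or $\widetilde A$ with $2n$ in place of $n$, and put $N=N_0+N_n$. Then $D(\hat w)=2D(w)$ and $\xing(\hat w)=2\xing(w)$. Exactly $N$ orbits of inverted pairs are stabilized by reflections, as in Section~\ref{sub:branched}, so $I(\hat w)=2I(w)-N$.

Let $v'$ be the number of peaks in $P$. Reflections exchange peaks with valleys, so $s(\hat w)=v+v'+2f$. Also $N_n=N_0+v-v'$, and hence $s(\hat w)=2s(w)-N$. Substituting these values into $x(\hat w)=\xing(\hat w)-s(\hat w)$ gives
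\[2x(w)+N=2\xing(w)-2s(w)+N.\qedhere\]
\end{proof}

To \emph{delete} an orbit is to remove it from $Z$ and relabel the remaining points in order, compatibly with $\Gamma$. This gives the set $Z$ of the same type with $n-1$ in place of $n$. The relabeling extends to a homeomorphism of the line, which we use to identify the two manifolds $M$.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item[(a)] Suppose that $w$ fixes $i$, or exchanges $i$ with its neighbor across a mirror. Let $w'$ be obtained by deleting the orbit of $i$. Then $L_w$ is the split union of $L_{w'}$ and an unknot, and $x(w)=x(w')-1$.
\item[(b)] Suppose that $w(i)=j$, where $|i-j|=1$ and $j\notin\Gamma i$. Let $w'$ be obtained by setting $w'(\gamma i)=\gamma w(j)$ for all $\gamma\in\Gamma$ and deleting the orbit of $j$. Then $L_{w'}$ is isotopic to $L_w$, and the cycles of $w'$ have the same holonomies as those of $w$.
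\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the component through $(i,i)$ projects to a simple closed curve in $\Sigma$ that bounds a disk missing the rest of the diagram. Removing it lowers $s$ by one and leaves $\xing$ unchanged, so Lemma~\ref{lem:count} gives the change in $x$.

In (b), column $i$ and row $j$ contain only the two unit segments of the arc $i\to j$. Merge column $i$ with column $j$ and row $i$ with row $j$, equivariantly. This is a planar isotopy, apart from possibly removing one kink in the quotient, and it produces $G_{w'}$. If $w(j)=i$, a unit square becomes the circle of a fixed point. The holonomies are unchanged, because we have only removed an intermediate point from one cycle.
\end{proof}

We call the operation in (b) \emph{contracting} the arc. For adjacent points $i$ and $j=i+1$ of $Z$, the \emph{swap} $\sigma\in W$ exchanges $\gamma i$ with $\gamma j$ for all $\gamma\in\Gamma$ and fixes everything else. It is defined except in type $\widetilde A$ with $n=1$. Either $i$ and $j$ lie in different orbits, or there is a mirror between them.

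\begin{lemma}\label{lem:mirror}
If $\sigma$ is the swap across a mirror $c$, then $L_{\sigma w\sigma}$ is isotopic to $L_w$.
\end{lemma}

\begin{proof}
Let $i,j=c\mp\frac12$. If $w$ preserves $\{i,j\}$, then $\sigma w\sigma=w$. Otherwise, let $Q$ be the square of side $\frac32$ centered at $(c,c)$. The segments in columns $i$ and $j$ are exchanged by the half-turn about $(c,c)$, so they leave $Q$ in opposite directions. The same is true of the segments in rows $i$ and $j$.

Passing to $G_{\sigma w\sigma}$ moves each of these four segments, and each of their $\Gamma$-images, sideways by one unit. Outside $\Gamma Q$, no such segment has a parallel segment in its way. So the change outside $\Gamma Q$ is an equivariant planar isotopy.

Inside $Q$, each diagram consists of two L-shaped paths that are exchanged by the half-turn and cross at most twice. In the quotient disk each diagram is thus a single path with at most one crossing, and represents an unknotted arc in a ball. Two such arcs with the same endpoints are isotopic relative to the boundary.
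\end{proof}

Two pairs of real numbers, all four distinct, \emph{interleave} if exactly one member of the second pair lies between the members of the first.

\begin{lemma}\label{lem:swap}
Suppose that $w$ has no fixed point and no arc of length one. Let $\sigma$ be the swap of points $i$ and $j=i+1$ in different orbits, and suppose that $w'=\sigma w\sigma$ differs from $w$. Put $\eta_+=-1$ if $\{i,w(i)\}$ and $\{j,w(j)\}$ interleave, and $\eta_+=1$ otherwise. Define $\eta_-$ in the same way using $w^{-1}$. Then
\[x(w')=x(w)+\eta_++\eta_-.\]
If $\eta_++\eta_-=0$, then $L_{w'}$ is isotopic to $L_w$. If $\eta_+=\eta_-=-1$, then $L_{w'}$ is obtained from $L_w$ by one crossing change.
\end{lemma}

\begin{proof}
Write $b=w(i)$, $b'=w(j)$, $a=w^{-1}(i)$ and $a'=w^{-1}(j)$. None of these lies in $\{i,j\}$. If $\{a,a'\}$ or $\{b,b'\}$ were a $\Gamma$-image of $\{i,j\}$, then $w$ would commute with $\sigma$. So $\sigma$ preserves the order of $a$ and $a'$, the order of $b$ and $b'$, and the side of $\{i,j\}$ on which each of these four points lies. Multiplying by $\sigma$ on one side at a time, we get
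\[I(w')-I(w)=\sgn(b'-b)+\sgn(a'-a).\]
No arc changes direction, so adding up the effects of moving the endpoints gives
\[D(w')-D(w)=\sgn(b'-j)-\sgn(b-i)+\sgn(a'-j)-\sgn(a-i).\]
Checking the six possible orders of $b$, $b'$ and $\{i,j\}$ shows that
\begin{equation}\label{eq:eta}
\eta_+=\sgn(b'-j)-\sgn(b-i)-\sgn(b'-b),
\end{equation}
and likewise for $\eta_-$ with $a,a'$ in place of $b,b'$. This proves the formula for $x(w')$.

We obtain $G_{w'}$ from $G_w$ by exchanging columns $i$ and $j$ and exchanging rows $i$ and $j$, equivariantly and in either order. The strip containing the two columns is disjoint from its other $\Gamma$-images, and so is the strip containing the two rows. In $\Sigma$, each exchange is therefore a single move of the kind used for grid diagrams \cite[Section 3.1]{OSS}. It is an isotopy (a commutation) if the two segments span nested or disjoint intervals. It is one crossing change (a cross-commutation) if their endpoints interleave.

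Exchange the columns first. Their endpoints interleave exactly when $\eta_+=-1$. The two rows then have endpoints $\{j,\sigma a\}$ and $\{i,\sigma a'\}$. As $i$ and $j$ have traded places, these interleave exactly when $\eta_-=1$. So we make no crossing change if $(\eta_+,\eta_-)=(1,-1)$, and one if $(\eta_+,\eta_-)=(-1,-1)$. If $(\eta_+,\eta_-)=(-1,1)$, we exchange the rows first, and by symmetry make no crossing change.
\end{proof}

\begin{lemma}\label{lem:translations}
If $t$ is a translation, then $D(t)-I(t)=T(t)$, and the isotopy class of $L_t$ depends only on the type and the multiset of winding numbers.
\end{lemma}

\begin{proof}
Only the affine types need proof. Let $t$ move the $a$th point of $P$ by $\mu_ap$. If $t$ moves two points $i\not\equiv j\pmod p$ by $\mu p$ and $\mu'p$, then exactly $|\mu-\mu'|$ points of $j+p\Z$ form an inversion with $i$. In type $\widetilde A$ this gives
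\[I(t)=\sum_{a<b}|\mu_a-\mu_b|,\qquad D(t)=\sum_a|\mu_a|+\sum_{a<b}(|\mu_a|+|\mu_b|).\]
In type $\widetilde C$ it gives
\[I(t)=2\sum_a|\mu_a|+2\sum_{a<b}\max(|\mu_a|,|\mu_b|),\qquad D(t)=2\sum_a|\mu_a|+2\sum_{a<b}(|\mu_a|+|\mu_b|).\]
In each case the difference is \eqref{eq:T}.

For the second assertion, Lemma~\ref{lem:short}(a) lets us assume that there are no fixed points. Suppose that $n\ge2$, and that adjacent points $i,i+1\in P$ have different displacements $y$ and $y'$. Then $|y|$, $|y'|$ and $|y-y'|$ are all at least $2$, and \eqref{eq:eta} gives
\[\eta_+=\sgn y'-\sgn y-\sgn(y'-y)=-\eta_-.\]
By Lemma~\ref{lem:swap} we may exchange the two displacements without changing the link. So the $\mu_a$ may be reordered freely. In type $\widetilde C$, Lemma~\ref{lem:mirror} also lets us change the sign of $\mu_1$, and hence of any $\mu_a$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nodepth}}
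Relabel $Z$ as $\Z$, and write an affine permutation as $[w(1),\dots,w(n)]$. Consider the sequence
\[
w=[4,-1,1,6],\quad[2,-1,0,9],\quad[-1,0,7],\quad[0,-2,8],\quad w'=[4,-1].
\]
The four steps are conjugation by the swap of $4$ and $5$, contraction of $1\to2$, conjugation by the swap of $1$ and $2$, and contraction of $1\to0$. Both conjugations have $(\eta_+,\eta_-)=(-1,1)$. By Lemmas~\ref{lem:short} and~\ref{lem:swap}, the links $L_w$ and $L_{w'}$ are isotopic.

The element $w'\in\widetilde S_2$ is a reflection, so $2\dep(w')-\ell(w')-2=-1$. The element $w\in\widetilde S_4$ has $\ell(w)=5$ and $D(w)=10$, and it is a $4$-cycle modulo $4$. Any factorization of $w$ into reflections thus has at least three factors. If their depths summed to at most $4$, each would have depth at most $2$, and so would exchange points at distance equal to its depth. The triangle inequality would then give $D(w)\le8$. Hence $\dep(w)\ge5$, and $2\dep(w)-\ell(w)-4\ge1$.\qed

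\section{Proofs of Theorems~\ref{thm:euler} and~\ref{thm:sharp}}\label{sec:proof}

Theorem~\ref{thm:euler} follows at once from Proposition~\ref{prop:surface} and Lemma~\ref{lem:count}. In particular, $x$ is an invariant of the link.

We turn to Theorem~\ref{thm:sharp}. Let $t$ be a translation with $U_w=L_t$. By Lemma~\ref{lem:translations} we have $x(t)=T(w)-n$, so the discrepancy is
\[\delta(w)\coloneqq D(w)-I(w)-T(w)=x(w)-x(t)=\chi_4(U_w)-\chi_4(L_w).\]
A crossing change can be realized by two oriented band moves, so it alters $\chi_4$ by at most $2$. Therefore $\delta(w)\le2d(L_w,U_w)$. The reverse inequality comes from the following claim.
\begin{quote}
The number $\delta(w)$ is even and nonnegative, and $\delta(w)/2$ crossing changes suffice to turn $L_w$ into $U_w$.
\end{quote}

We prove the claim by repeatedly conjugating by swaps. Reductions of this kind are used for Coxeter length by He and Nie \cite{HN}, and for affine permutations in \cite{GL2,GG}. Here the quantity that must not increase is $D-I$.

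Call an arc \emph{periodic} if its length is a multiple of the period. In the finite types no arc is periodic. Conjugation takes periodic arcs to periodic arcs and nonperiodic arcs to nonperiodic arcs. Let $m(w)$ be the least length of a nonperiodic arc, with $m(w)=0$ if there is none. We use induction on $n$ and, for fixed $n$, on $m(w)$. The case $n=0$, with the empty link, is trivial. One of the following holds.
\begin{itemize}
\item Case 1: $w$ is a translation.
\item Case 2: $w$ is not a translation, and has a fixed point or an arc of length one.
\item Case 3: $w$ is not a translation, and has no fixed point and no arc of length one.
\end{itemize}

\subsection{Case 1.} \textit{The element $w$ is a translation.}
\smallskip

Here $L_w=U_w$, and $\delta(w)=0$ by Lemma~\ref{lem:translations}.

\subsection{Case 2.} \textit{There is a fixed point or an arc of length one.}
\smallskip

The period is not $1$, since in that case every element is a translation. So if an arc of length one joins two points of the same orbit, there is a mirror between them, and $w$ exchanges them. Hence one part of Lemma~\ref{lem:short} applies, and produces an element $w'$ with smaller $n$.

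In part (a) we remove a cycle of winding number zero. Both $L_w$ and $U_w$ lose a split unknot, and both $x(w)$ and $x(t)$ increase by one. In part (b) neither link changes. Either way $\delta(w')=\delta(w)$, and the claim for $w'$ implies the claim for $w$.

\subsection{Case 3.} \textit{There is no fixed point and no arc of length one.}
\smallskip

Choose a nonperiodic arc of length $m=m(w)\ge2$, with endpoints $i<k$. Let $\sigma$ be the swap of $i$ and $i+1$, and let $\sigma'$ be the swap of $k-1$ and $k$. We first show that conjugation by one of them shortens the arc.

Conjugation by $\sigma$ shortens it unless $\sigma(k)=k+1$, that is, unless $\{k,k+1\}=\gamma\{i,i+1\}$ for some $\gamma\in\Gamma$. Such a $\gamma$ cannot be a translation, because the arc is nonperiodic. It is therefore the reflection in $(i+k+1)/2$. Similarly, if $\sigma'$ fails, then $(i+k-1)/2$ is a mirror. If both fail, two mirrors are at distance one, so we are in type $\widetilde C$ with $n=1$. But then $\{i,i+1\}$ is itself symmetric about a mirror, and $\gamma$ can be replaced by a translation. This is a contradiction.

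The hypotheses of Lemmas~\ref{lem:mirror} and~\ref{lem:swap} are symmetric under reversing the line and under exchanging $w$ with $w^{-1}$. It is thus enough to treat the case in which $k=w(i)$ and $\sigma$ shortens the arc. Put $j=i+1$ and $w'=\sigma w\sigma$. Then $m(w')<m(w)$, so $w'\ne w$ and the claim holds for $w'$. Also $U_{w'}=U_w$.

If there is a mirror between $i$ and $j$, then Lemma~\ref{lem:mirror} shows that $L_{w'}$ is isotopic to $L_w$, and we are done.

Otherwise Lemma~\ref{lem:swap} applies, and we show that $\eta_+$ and $\eta_-$ are not both $1$. Suppose that $\eta_+=1$. Since $i<j<k$, this means that $j<w(j)<k$. The arc leaving $j$ then has some length $y$ with $2\le y<m$. By the choice of $m$ it is periodic, and hence $w^{-1}(j)=j-y<i$. The arc entering $i$ is nonperiodic, for otherwise the arc leaving $i$ would be periodic as well. Thus $|w^{-1}(i)-i|\ge m>y$. It follows that $i$ lies between $w^{-1}(j)$ and $j$, while $w^{-1}(i)$ does not. So $\eta_-=-1$.

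By Lemma~\ref{lem:swap}, there are two possibilities. Either $L_{w'}$ is isotopic to $L_w$ and $\delta(w')=\delta(w)$, or the links differ by one crossing change and $\delta(w')=\delta(w)-2$. In both cases the claim for $w$ follows. This completes the induction, and proves that $\delta(w)=2d(L_w,U_w)$.

\subsection{Sharpness.}
It remains to find a conjugate of $w$ whose link is $U_w$. Begin with a translation having one orbit for each cycle of $w$ whose holonomy is not a reflection, with the same winding number as that cycle. For each remaining cycle, choose a mirror whose reflection represents its holonomy. Insert, equivariantly, two points adjacent to that mirror, and let them be exchanged. By Lemma~\ref{lem:short}(a), each insertion adds a split unknot, so the link is now $U_w$.

Finally, bring each cycle to its required length by reversing contractions: insert a point $j$ immediately after a point $i$ of the cycle, send $i$ to $j$, and send $j$ to the former image of $i$. By Lemma~\ref{lem:short}(b), this changes neither the link nor the holonomies. The resulting element has the same cycle lengths and holonomies as $w$, so it is conjugate to $w$. Its link is $U_w$, so its discrepancy is zero. This completes the proof of Theorem~\ref{thm:sharp}.\qed

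\end{document}
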